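\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{exm}[lemma]{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\act}{\operatorname{act}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\Sc}{\mathcal S}
\newcommand{\cM}{\mathcal M_\infty}
\newcommand{\cF}{\mathcal F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fn}{\mathfrak n}
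\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tw}{\circledast}
\newcommand{\bU}{\overline U}
\newcommand{\bPhi}{\overline\Phi{}}

\begin{document}

\title[A Leibniz rule for archimedean derivatives]{A Leibniz rule for derivatives of smooth representations of $GL(n,\R)$ and $GL(n,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aizenbud, Gourevitch and Sahi introduced archimedean Bernstein--Zelevinsky derivatives, computed the highest derivative of a product of characters, and conjectured that the highest derivative is multiplicative in general. We prove a product formula for derivatives of all orders and for arbitrary Casselman--Wallach representations. Namely, $D^k(\pi_1\times\pi_2)$ has a functorial filtration whose graded pieces are twisted products of $D^i(\pi_1)$ and $D^{k-i}(\pi_2)$. A twisted product is a parabolic induction in which the unipotent radical acts by an explicit, in general non-trivial, formula. For the highest derivative there is only one piece.

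We deduce that the conjecture fails already for $GL(4)$, and we characterize the representations for which it holds against every second factor. These include all irreducible unitary representations. We also answer a question of the same authors: the functor $B^d$ is exact on representations of $GL(n)$ of depth at most $d$ if and only if $d=1$ or $d=n$.
\end{abstract}

\maketitle

\section{Introduction}

Over a $p$-adic field, derivatives are computable because they obey a Leibniz rule: the $k$-th derivative of a parabolically induced representation $\pi_1\times\pi_2$ is glued from the products $\pi_1^{(i)}\times\pi_2^{(k-i)}$, see \cite[Corollary 4.14]{BZ}. Our aim is to find and prove the archimedean form of this rule.

Let $F$ be $\R$ or $\C$, let $G_n=GL(n,F)$, and let $P_n=G_{n-1}\ltimes V_n$ be the mirabolic subgroup, with $V_n\cong F^{n-1}$. Let $\psi$ be the standard character of $V_n$. Following \cite{AGS1}, for a representation $\sigma$ of $P_n$ put
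$$\Phi(\sigma)=|\det|^{-1/2}\otimes\sigma\big/\textstyle\sum_{X\in\fv_n}(X-d\psi(X))\sigma,\qquad \Psi(\sigma)=\varprojlim_l\sigma/\fv_n^l\sigma,$$
and for $1\le k\le n$ put
$$E^k=\Phi^{k-1},\qquad D^k=\Psi E^k,\qquad B^k=E^k/\fv_{n-k+1}E^k .$$
All three are zero for $k>n$. We apply them to the category $\cM(G_n)$ of Casselman--Wallach representations. The \emph{depth} of $\pi$ is the least $d$ such that $X^d=0$ on its annihilator variety. Then $D^d(\pi)=E^d(\pi)$ is again a Casselman--Wallach representation, and the higher derivatives vanish.

The product formula in the main theorem of \cite{AGS1}, Theorem A(5), concerns the depth derivative of a product of characters:
$$D^d(\chi_1\times\dots\times\chi_d)\cong D^1(\chi_1)\times\dots\times D^1(\chi_d).$$
Conjecture 3.1.1 of that paper predicts that for arbitrary $\pi_1,\pi_2$ of depths $d_1,d_2$,
\begin{equation}\label{eq:conj}
D^{d_1+d_2}(\pi_1\times\pi_2)\cong D^{d_1}(\pi_1)\times D^{d_2}(\pi_2).
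\end{equation}

To treat all representations and all orders we change the $p$-adic rule in two places. The first is the derivative of order zero. For $\pi\in\cM(G_n)$ we set
$$E^0(\pi):=\ind_{G_n}^{P_{n+1}}\pi=\Sc(F^n;\pi),\qquad D^0(\pi):=\Psi E^0(\pi).$$
Then $E^k=\Phi^kE^0$ for every $k$. By the Fourier transform, $D^0(\pi)$ is a space of formal power series with coefficients in $\pi$.

The second is the product. A derivative that is a representation of $G_a$ carries two families of operators, each family commutative. The operators $x(u)$, $u\in F^a$, give the action of the Lie algebra of $V_{a+1}$. The operators $y(\lambda)$, where $\lambda$ is an $\R$-linear function on $F^a$, come from multiplication by coordinates in $\Sc(F^n;\pi)$; see \S\ref{subsec:coord}. Let $\sigma$ and $\rho$ be derivatives that are representations of $G_a$ and $G_b$. Make $\sigma\otimes\rho$ a representation of the standard parabolic subgroup $P_{(a,b)}$ by letting the Levi factor act as usual and the unipotent radical act by
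\begin{equation}\label{eq:kappa}
\begin{pmatrix}1&A\\0&1\end{pmatrix}\longmapsto\exp\kappa(A),\qquad \kappa(A):=\sum_\alpha x(Ae_\alpha)\otimes y(e_\alpha^*).
\end{equation}
Here $e_\alpha$ runs over an $\R$-basis of $F^b$ and $e_\alpha^*$ over the dual basis. The \emph{twisted product} $\sigma\tw\rho$ is the normalized induction of this representation to $G_{a+b}$.

\begin{introthm}\label{thm:main}
Let $\pi_1\in\cM(G_{n_1})$, $\pi_2\in\cM(G_{n_2})$ and $n=n_1+n_2$.
\begin{enumerate}
\item For every $0\le k\le n$ there is a filtration $D^k(\pi_1\times\pi_2)=\cF^0\supset\dots\supset\cF^{k+1}=0$ by closed $P_{n-k+1}$-subrepresentations, with isomorphisms of representations of $G_{n-k}$
$$\cF^i/\cF^{i+1}\cong D^i(\pi_1)\tw D^{k-i}(\pi_2).$$
The filtration and the isomorphisms are functorial in $\pi_1$ and $\pi_2$.
\item If $\pi_1,\pi_2$ have depths at most $d_1,d_2$, then there is a functorial isomorphism
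$$D^{d_1+d_2}(\pi_1\times\pi_2)\cong D^{d_1}(\pi_1)\tw D^{d_2}(\pi_2).$$
\item If $x=0$ on $D^i(\pi_1)$, then $\cF^i/\cF^{i+1}\cong D^i(\pi_1)\times D^{k-i}(\pi_2)$ as representations of $P_{n-k+1}$, where $V_{n-k+1}$ acts through the second factor (Definition \ref{def:tw}).
\end{enumerate}
\end{introthm}

\begin{remark*}
In part (2) the operators $x$ are nilpotent. Filtering $D^{d_1}(\pi_1)$ so that they vanish on the graded pieces, we see that the two sides of \eqref{eq:conj} have the same composition factors. Since $x=0$ on the first derivative of a character, part (2) also gives the formula for $\chi_1\times\dots\times\chi_d$ by induction.
\end{remark*}

\subsection{Applications}

Call the pair $(\pi_1,\pi_2)$ \emph{multiplicative} if there is some isomorphism \eqref{eq:conj} of representations of $G_{n-d_1-d_2}$. Let $\std$ be the standard representation of $G_2$ on $\C^2$.

\begin{introthm}\label{thm:conj}
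Let $\pi_i\in\cM(G_{n_i})$ have depth $d_i$.
\begin{enumerate}
\item The pair $(\std,\std)$ is not multiplicative. Thus \cite[Conjecture 3.1.1]{AGS1} is false over both $\R$ and $\C$.
\item For a given $\pi_1$, the pair is multiplicative for all $\pi_2$ if and only if $x=0$ on $D^{d_1}(\pi_1)$, that is, $D^{d_1}(\pi_1)=B^{d_1}(\pi_1)$. For a given $\pi_2$, it is multiplicative for all $\pi_1$ if and only if $y=0$ on $D^{d_2}(\pi_2)$.
\item The pair is multiplicative if one of the $\pi_i$ is irreducible and unitarizable, or is a product of characters, or has $d_i=n_i$.
\item The pair $(\pi_1,\pi_2\otimes|\det|^s)$ is multiplicative for all but finitely many $s\in\C$.
\end{enumerate}
\end{introthm}

By (3), there is no counterexample with $n<4$. The next theorem answers Question (2) of \cite[\S3.1]{AGS1}.

\begin{introthm}\label{thm:B}
Let $1\le d\le n$. The functor $B^d$ is exact on the representations of depth at most $d$ in $\cM(G_n)$ if and only if $d=1$ or $d=n$.
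\end{introthm}

\subsection{Related results}

The formula for products of characters is proved in \cite{AGS2}. The introduction to that paper points out that the $p$-adic Leibniz rule does not carry over literally. The closest result to ours is due to Wu and Zhang \cite[Theorem 1.2]{WZ}, who prove that the two sides of \eqref{eq:conj} have the same semisimplification. They use filtrations of induced representations restricted to $P_n$ that are, as they note, not canonical. Theorem \ref{thm:main} determines the depth derivative itself, and gives a finite functorial filtration in every order.

Chan, Wu, Yu and Zhang \cite{CWYZ} study $\Phi$, the Casselman--Jacquet functor and the Bernstein--Zelevinsky filtration for smooth representations of moderate growth. The facts in our \S\ref{subsec:PhiPsi}, and the Hausdorffness of $D^k(\pi)$, are variants of results in \cite{AGS2,WZ,CWYZ}. We claim no novelty for them, but we prove them in the form that we need. The method goes back to du Cloux's imprimitivity theorem \cite{dC}. Root exchange is also a standard tool, see \cite{JPSS,GGS}.

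Formula \eqref{eq:kappa} was suggested by the term $t_{12}\otimes t_{21}$ in the Yangian comultiplication of $t_{11}$, through the relation between Yangians and $W$-algebras \cite{BK}. The counterexample was suggested by the non-semisimple Gelfand--Tsetlin actions on tensor products in \cite{NT}. Neither theory is used in the proofs.

\subsection{Structure of our proof}

One has $E^0(\pi_1\times\pi_2)=E^0(\pi_1)\tw E^0(\pi_2)$. As in \cite[\S4]{BZ}, we filter the first factor by its derivatives. This reduces the problem to computing $\Phi^j(\sigma\tw\rho)$ when $\sigma$ is a limit of representations on which $x$ is nilpotent.

The key lemma says that the answer is $\sigma\tw\Phi^j(\rho)$. After a root exchange, an open orbit in a Grassmannian provides a natural map between the two. Both are exact in $\sigma$, so it is enough to check bijectivity when $x=0$, and there it is a direct computation. Finally we show that this isomorphism is compatible with $\Psi$.

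\subsection{Structure of the paper}

Section \ref{sec:prel} collects preliminaries. In \S\ref{sec:main} we define the twisted product and deduce Theorem \ref{thm:main} from two lemmas, which are proved in \S\ref{sec:key}. Theorems \ref{thm:conj} and \ref{thm:B} are proved in \S\ref{sec:app}. Appendix \ref{app} contains the proofs of the analytic preliminaries.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and conventions}

\begin{itemize}
\item Gothic letters denote complexified Lie algebras. The absolute value on $F$ is normalized, so $|z|=z\bar z$ if $F=\C$. We put $\theta(t)=\exp(\sqrt{-1}\pi\operatorname{Re}t)$.
\item We view $P_{a+1}=G_a\ltimes F^a$ as the group of affine maps of $F^a$. Then $\psi(u)=\theta(u_a)$ on $V_{a+1}=F^a$. We often drop the index from $V$ and $\fv$.
\item For a real linear algebraic group $H$, let $\Rep(H)$ be the category of smooth representations of moderate growth in nuclear Fr\'echet spaces. A sequence is exact if it is exact as a sequence of vector spaces. Tensor products are completed. They are exact, and commute with countable projective limits of surjections.
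\item $\ind_H^G$ is normalized Schwartz induction, realized on functions with
$$f(gh)=|\det\operatorname{Ad}_{\operatorname{Lie}G/\operatorname{Lie}H}(h)|_\R^{1/2}\,\tau(h)^{-1}f(g),$$
on which $G$ acts by left translations. It is exact, can be performed in stages, and commutes with tensoring by an object of $\Rep(G)$; see \cite[\S2]{dC} and \cite[\S\S6--7]{CS}. If $G/H$ is compact, it consists of all smooth sections.
\item For a unipotent group $U$ with a unitary character $\psi$, let $\tau_{U,\psi}$ be the quotient of $\tau$ by the \emph{closure} of $\sum_{X\in\fu}(X-d\psi(X))\tau$. The class of $v$ is written $[v]$.
\end{itemize}
Suppose that $G/H$ is compact, $U\subset H$, and $G$ normalizes $(U,\psi)$. Then $U$ acts on $\ind_H^G\tau$ fiberwise, and a partition of unity gives
\begin{equation}\label{eq:fiber}
(\ind_H^G\tau)_{U,\psi}=\ind_H^G(\tau_{U,\psi}).
\end{equation}

\subsection{The functors $\Phi$ and $\Psi$}\label{subsec:PhiPsi}

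For $\tau\in\Rep(P_a)$ put $\Phi^+\tau:=\ind_{P_a\ltimes F^a}^{P_{a+1}}(\tau\otimes\psi)$. Evaluation at $1$ gives $\Phi\Phi^+\tau=\tau$. Similarly, $f\mapsto\int f(w)\psi(w)dw$ gives $\Phi E^0(\pi)=\pi|_{P_n}$.

For $\sigma\in\Rep(P_{a+1})$ put $\sigma^\flat:=\bigcap_l\fv^l\sigma$, and call its elements \emph{flat}. Thus $\sigma^\flat=0$ if $a=0$, and every vector of $\Phi^+\tau$ is flat. Call $\sigma$ \emph{separated} if $\sigma^\flat$ is closed. The following proposition is proved in Appendix \ref{app}.

\begin{prop}\label{prop:basic}
Let $\sigma\in\Rep(P_{a+1})$, with $a\ge1$ in (i) and (iii).
\begin{enumerate}[(i)]
\item $\Phi$ is an exact functor $\Rep(P_{a+1})\to\Rep(P_a)$ and commutes with countable projective limits.
\item $\Psi\sigma=\sigma/\sigma^\flat$. The functors $\sigma\mapsto\sigma^\flat$ and $\Psi$ are exact. A vector in a projective limit is flat if and only if its components are.
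\item There is a natural injective morphism $\beta:\Phi^+\Phi\sigma\to\sigma$ with image $\sigma^\flat$, and $\Phi(\beta)$ is the identity.
\item If $\sigma^\flat=0$, then $\sigma=\varprojlim_l\sigma/\overline{\fv^l\sigma}$.
\item Closed subrepresentations and extensions of separated representations are separated.
\end{enumerate}
\end{prop}

\subsection{Root exchange}\label{subsec:root}

Let $N=m+j$. Let $T\subset P_{N+1}$ be the group of upper unitriangular matrices in the last $j+1$ coordinates. Writing $E_{pq}$ for the matrix units, put for $1\le t\le j$
$$X_t:=1+\sum_{c\le m}F\,E_{c,m+t+1},\qquad Y_t:=1+\sum_{c\le m}F\,E_{m+t,c}.$$
The groups $U:=TX_1\cdots X_j=V_{m+2}\cdots V_{N+1}$ and $\bU:=TY_1\cdots Y_j$ both carry the $G_m$-invariant character $\psi(u)=\theta(\sum_{t=1}^ju_{m+t,m+t+1})$. For $\rho\in\Rep(P_{N+1})$ we have $\Phi^j\rho=|\det|^{-j/2}\otimes\rho_{U,\psi}$. Put $\bPhi^j\rho:=|\det|^{j/2}\otimes\rho_{\bU,\psi}$.

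\begin{lemma}\label{lem:root}
The iterated integral
$$R[v]:=\int_{Y_j}\cdots\int_{Y_1}[h_1\cdots h_jv]\,dh_1\cdots dh_j$$
converges in $\rho_{U,\psi}$ and defines a natural isomorphism $R:\bPhi^j\rho\to\Phi^j\rho$ in $\Rep(G_m)$.
\end{lemma}

The proof is recalled in Appendix \ref{app}.

\subsection{Depth derivatives}

Depth is additive under $\times$, see \cite[\S2.4]{AGS1}. We also use the following result.

\begin{thm}[{\cite[Theorem A]{AGS1}}]\label{thm:AGS}
Let $\pi\in\cM(G_n)$ have depth at most $d\le n$. Then $D^d(\pi)=E^d(\pi)\in\cM(G_{n-d})$, and $D^k(\pi)=0$ for $k>d$. If $\pi$ is a product of $d$ characters, then $D^d(\pi)$ is the product of their first derivatives. If $\pi$ is irreducible and unitarizable of depth $d$, then $D^d(\pi)$ is irreducible.
\end{thm}

\section{Main results}\label{sec:main}

\subsection{Coordinates and the twisted product}\label{subsec:coord}

Let $\C[F^b]$ be the algebra of complex polynomials on the real vector space $F^b$.

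\begin{defn}
Let $H$ be $G_b$ or $P_{b+1}$. \emph{Coordinates} on $\rho\in\Rep(H)$ are a unital homomorphism $y$ from $\C[F^b]$ to the continuous operators on $\rho$ such that $\rho(h)y(\lambda)\rho(h)^{-1}=y(\lambda\circ h^{-1})$ for $h\in H$. We write $y=0$ if $y$ vanishes on linear functions.
\end{defn}

Multiplication by polynomials gives coordinates on $E^0(\pi)$. If $\rho\in\Rep(P_{b+1})$ has coordinates and $j\le b$, then so does $\Phi^j\rho$, viewed in $\Rep(G_{b-j})$. Indeed, $\bU$ acts on $F^b$ without changing the first $b-j$ coordinates. Hence $\C[F^{b-j}]$ acts on $\bPhi^j\rho$, and we transport this action by $R$.

This defines $y$ on $E^j(\pi)$. We will see that $E^j(\pi)$ is separated, so that $y$ descends to $D^j(\pi)$ by Lemma \ref{lem:flat}.

\begin{exm}\label{exm:y}
Let $\pi\in\cM(G_n)$, $c<n$, $t\in F$ and $\lambda(w)=d\theta(tw_c)$. Then $y(\lambda)=-\pi(tE_{nc})$ on $E^1(\pi)=\pi$. To see this, note that $tE_{nc}\in\operatorname{Lie}Y_1$ acts on $\Sc(F^n;\pi)$ as the pointwise operator $\pi(tE_{nc})$ minus the derivative along the vector field $tw_ce_n$. In the $(\bU,\psi)$-coinvariants this becomes $0=\pi(tE_{nc})+y(\lambda)$. Since $Y_1$ is commutative, $R$ takes the pointwise operator to the operator $\pi(tE_{nc})$ on $\pi$.
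\end{exm}

\begin{defn}\label{def:tw}
Let $\sigma\in\Rep(P_{a+1})$ with $\sigma^\flat=0$, and let $\rho\in\Rep(G_b)$ have coordinates. Put $N=a+b$ and $Q=P_{(a,b)}$. Let $\Sigma$ be $\sigma\otimes\rho$ with the action of $Q$ given by \eqref{eq:kappa}, and put
$$\sigma\tw\rho:=\ind_Q^{G_N}\Sigma .$$
If $\rho$ is an object of $\Rep(P_{b+1})$ with coordinates, let $F^N=F^a\oplus F^b$ act on $\Sigma$ through the two factors. Then $\sigma\tw\rho=\ind_{Q\ltimes F^N}^{P_{N+1}}\Sigma$ is an object of $\Rep(P_{N+1})$.

If $x=0$ on $\sigma$, both constructions make sense without coordinates, and we write $\sigma\times\rho$.
\end{defn}

Let us check that $\Sigma$ is well defined. By Proposition \ref{prop:basic}(iv) it is the limit of the spaces $(\sigma/\overline{\fv^l\sigma})\otimes\rho$. On each of them $\exp\kappa(A)$ is polynomial in $A$, so the action is smooth and of moderate growth. The operators $\kappa(A)$ commute, and $(g_1,g_2)$ conjugates $\kappa(A)$ to $\kappa(g_1Ag_2^{-1})$. In the mirabolic case, $u\in F^b$ conjugates $\kappa(A)$ to $\kappa(A)-x(Au)$. These are the defining relations of $Q\ltimes F^N$. The product $\tw$ is exact in each variable.

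For $\rho=E^0(\pi)$ we have $\Sigma=\Sc(F^b;\sigma\otimes\pi)$, and $\exp\kappa(A)$ sends $f(w)$ to $\sigma(Aw)f(w)$. This is the representation $\ind_{Q\ltimes F^a}^{Q\ltimes F^N}(\sigma\otimes\pi)$, where $Q\ltimes F^a$ acts through its quotient $P_{a+1}\times G_b$. Therefore
\begin{equation}\label{eq:open}
\sigma\tw E^0(\pi)=\ind_{Q\ltimes F^a}^{P_{N+1}}(\sigma\otimes\pi).
\end{equation}
We use \eqref{eq:open} to define $\sigma\tw E^0(\pi)$ for \emph{all} $\sigma\in\Rep(P_{a+1})$. It remains exact in $\sigma$.

\begin{lemma}\label{lem:stages}
There are natural isomorphisms of representations of the mirabolic group
$$E^0(\pi_1)\tw E^0(\pi_2)\cong E^0(\pi_1\times\pi_2),\qquad (\Phi^+\tau)\tw E^0(\pi)\cong\Phi^+(\tau\tw E^0(\pi)).$$
\end{lemma}

\begin{proof}
In the first isomorphism both sides are $\ind_Q^{P_{N+1}}(\pi_1\otimes\pi_2)$.

For the second, let $\tau\in\Rep(P_a)$ and let $\xi$ be the character $\theta(u_a)$ of $F^N$. Let $H$ and $H'$ be the stabilizers in $Q$ of $\xi|_{F^a}$ and of $\xi$. By \eqref{eq:open}, the left side is $\ind_{H\ltimes F^a}^{P_{N+1}}(\tau\otimes\pi\otimes\xi)$. The space $H/H'$ is the affine space of all characters of $F^N$ that extend $\xi|_{F^a}$. So the Fourier transform of half-densities on $F^N/F^a$ gives
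$$\ind_{H\ltimes F^a}^{H\ltimes F^N}\xi\cong\ind_{H'\ltimes F^N}^{H\ltimes F^N}\xi .$$
Tensoring with $\tau\otimes\pi$ and inducing, we identify the left side with $\ind_{H'\ltimes F^N}^{P_{N+1}}(\tau\otimes\pi\otimes\xi)$. Now conjugate by the cycle that moves the $a$-th coordinate to the $N$-th place. It takes $\xi$ to $\psi$ and $H'$ to $P_{(a-1,b)}\ltimes F^{a-1}\subset P_N$. By \eqref{eq:open} we obtain the right side.
\end{proof}

\subsection{Derivatives of a twisted product}

The next two lemmas are proved in \S\ref{sec:key}. Throughout this subsection $\sigma\in\Rep(P_{a+1})$ satisfies $\sigma^\flat=0$, and $\rho\in\Rep(P_{b+1})$ has coordinates. We set $\Phi^j\rho=0$ for $j>b$.

\begin{lemma}[The key lemma]\label{lem:key}
For $0\le j\le a+b$ there is an isomorphism in $\Rep(G_{a+b-j})$
$$\mu:\sigma\tw\Phi^j\rho\longrightarrow\Phi^j(\sigma\tw\rho),$$
natural in $\sigma$ and $\rho$. If $x=0$ on $\sigma$, it is $P_{a+b-j+1}$-equivariant.
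\end{lemma}

\begin{lemma}\label{lem:flat}
Suppose that $j\le b$ and that $\Phi^j\rho$ is separated. Then there is a closed $y$-stable subrepresentation $\rho'\subset\rho$ with $\Phi^j\rho'=(\Phi^j\rho)^\flat$. In particular, the coordinates on $\Phi^j\rho$ descend to $\Psi\Phi^j\rho=\Phi^j(\rho/\rho')$.
\end{lemma}

\begin{cor}\label{cor:Psi}
If $\Phi^j\rho$ is separated, then so is $\Phi^j(\sigma\tw\rho)$, and $\mu$ induces an isomorphism
$$\sigma\tw\Psi\Phi^j\rho\cong\Psi\Phi^j(\sigma\tw\rho).$$
\end{cor}

\begin{proof}
We may assume $j\le b$. Put $\tau=\Phi^j\rho$ and consider the exact sequence
$$0\to\Phi^j(\sigma\tw\rho')\to\Phi^j(\sigma\tw\rho)\to\Phi^j(\sigma\tw(\rho/\rho'))\to0 .$$
By the key lemma the last term is $\sigma\tw\Psi\tau$. So it suffices to show that all vectors of the first term are flat, and that the last term has no non-zero flat vector.

Suppose first that $x=0$ on $\sigma$. Then these terms are $\sigma\times\tau^\flat$ and $\sigma\times\Psi\tau$ as representations of the mirabolic group. The action map $\fv\otimes\tau^\flat\to\tau^\flat$ is onto by Proposition \ref{prop:basic}(ii). By exactness of tensor product and induction, the action map of $\sigma\times\tau^\flat$ is onto as well, so all its vectors are flat. A flat vector of $\sigma\times\Psi\tau$ takes flat values in $\sigma\otimes\Psi\tau$. Applying continuous functionals on $\sigma$ shows that these values vanish.

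By Proposition \ref{prop:basic}(i),(ii), both properties pass to extensions and projective limits in $\sigma$. By Proposition \ref{prop:basic}(iv) they hold for every $\sigma$ with $\sigma^\flat=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Say that $\pi$ is \emph{good} if $E^k(\pi)$ is separated for all $k\ge0$. We first prove (1) and (3) for good $\pi_1,\pi_2$, and show that $\pi_1\times\pi_2$ is then good.

Put $\rho=E^0(\pi_2)$ and $O_i=E^i(\pi_1)\tw\rho\in\Rep(P_{n-i+1})$, so $O_i=0$ for $i>n_1$. Proposition \ref{prop:basic} gives exact sequences
$$0\to\Phi^+E^{i+1}(\pi_1)\to E^i(\pi_1)\to D^i(\pi_1)\to0.$$
By Lemma \ref{lem:stages} we get $O_0=E^0(\pi_1\times\pi_2)$ and exact sequences
$$0\to\Phi^+O_{i+1}\to O_i\to D^i(\pi_1)\tw\rho\to0 .$$
Apply $\Phi^{k-i}$ for $0\le i\le k$. This gives a functorial filtration by closed $P_{n-k+1}$-subrepresentations
$$E^k(\pi_1\times\pi_2)=\Phi^kO_0\supset\Phi^{k-1}O_1\supset\dots\supset O_k\supset\Phi^+O_{k+1}$$
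with successive quotients $\Phi^{k-i}(D^i(\pi_1)\tw\rho)$. The last term consists of flat vectors, and the quotients are separated by Corollary \ref{cor:Psi}. By Proposition \ref{prop:basic}(v), $E^k(\pi_1\times\pi_2)$ is separated, and so are its quotients by the terms of the filtration.

Put $\cF^i=\Psi\Phi^{k-i}O_i$. Since $\Psi$ is exact, these are closed subrepresentations of $D^k(\pi_1\times\pi_2)$. Corollary \ref{cor:Psi} identifies $\cF^i/\cF^{i+1}$ with $D^i(\pi_1)\tw D^{k-i}(\pi_2)$. This proves (1), and (3) follows from the last assertion of the key lemma.

Next we show that every $\pi\in\cM(G_n)$ is good. A character of $G_1$ is good, because the flat vectors of $\Sc(F)$ are the functions whose Fourier transform vanishes to infinite order at $0$. By the above, all principal series are good. An irreducible $\pi$ is a closed subrepresentation of a principal series, by Casselman's subrepresentation theorem \cite{CM} and the Casselman--Wallach theorem \cite[Chapter 11]{Wal}. Proposition \ref{prop:basic}(v) and induction on the length give the claim.

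For (2), take $k=d_1+d_2$. By Theorem \ref{thm:AGS}, all graded pieces with $i\ne d_1$ vanish. \qed

\subsection{A question}

When $x\neq0$ on $D^i(\pi_1)$, Theorem \ref{thm:main} describes only the action of $G_{n-k}$ on the $i$-th graded piece. Is there a closed formula for the operators $x$ and $y$ on this piece? The analogy with Yangians suggests that it involves further operators on the two factors.

\section{Applications}\label{sec:app}

\subsection{The Casimir operator}

If $F=\C$, then $\fg_m$ is the sum of a holomorphic and an antiholomorphic copy of $\mathfrak{gl}_m(\C)$. Unless stated otherwise, matrix units in this section lie in the holomorphic copy. Put $I=\sum E_{pp}$ and $C=\sum E_{pq}E_{qp}$. Let $C_1,C_2$ be the analogues of $C$ for the two blocks of $Q=P_{(a,b)}$.

Let $\Sigma\in\Rep(Q)$, and let $r$ denote differentiation on the right. Moving the elements of the nilradical to the right in $C$, we get for $f\in\ind_Q^{G_{a+b}}\Sigma$
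\begin{equation}\label{eq:Cas}
Cf=\Big(\Sigma(C_1+C_2)-\frac{ab(a+b)}4\Big)f-2\sum_{p\le a<q}\Sigma(E_{pq})\,r(E_{qp})f .
\end{equation}

Let $e_1,e_2$ be the standard basis of $\std$. The group $G_1$ acts on $e_1$ by $\chi(t)=t$ and fixes $e_2$. By Example \ref{exm:y}, on $\Sigma=\sigma\otimes D^1(\std)$ we have
\begin{equation}\label{eq:std}
\Sigma(E_{p,a+1})=c\,\sigma(E_{p,a+1})\otimes E_{21}
\end{equation}
with a constant $c\ne0$. The antiholomorphic part of the nilradical acts by zero.

\subsection{Proof of Theorem \ref{thm:conj}}

\subsubsection*{Part (1)}
The representation $\std$ has depth $1$. By Theorem \ref{thm:main}(2) and \eqref{eq:std}, $D^2(\std\times\std)$ is induced from $\C^2\otimes\C^2$, on which $E_{12}$ acts by $cE_{12}\otimes E_{21}$. Thus
$$D^2(\std\times\std)\cong(\chi\times\chi)\oplus(1\times1)\oplus\ind_{P_{(1,1)}}^{G_2}\Sigma_0,\qquad\Sigma_0=\C(e_1\otimes e_2)\oplus\C(e_2\otimes e_1).$$
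By \eqref{eq:Cas}, $C-\frac12$ acts on the last summand by $-2\Sigma_0(E_{12})r(E_{21})$. This operator is non-zero and has square zero. On the other hand, $D^1(\std)\times D^1(\std)$ is a direct sum of four principal series, so $C$ acts on it semisimply.

\subsubsection*{Part (2)}
If $x=0$ on the first factor or $y=0$ on the second, then $\kappa=0$, and Theorem \ref{thm:main}(2) gives \eqref{eq:conj}.

Conversely, let $\sigma=D^{d_1}(\pi_1)\in\cM(G_a)$. Suppose that $x\neq0$ on $\sigma$ and that all pairs $(\pi_1,\pi_2)$ are multiplicative. We may assume that the holomorphic part of $\fv$ acts non-trivially; otherwise use the other copy of $\mathfrak{gl}_m(\C)$ and the conjugate of $\std$.

Decompose $\sigma=\bigoplus\sigma_t$ into generalized eigenspaces of $I\in\fg_a$. Let $\nu$ be the nilpotent part of $\sigma(I)$, and choose $e$ with $\nu^e=0$. The operators $\sigma(E_{p,a+1})$ commute with $\nu$ and map $\sigma_t$ to $\sigma_{t+1}$. Fix $t$ such that one of them is non-zero on $\sigma_t$.

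Let $\omega$ be a non-constant polynomial, to be chosen later, and let $\Lambda=\C[s]/(\omega(s)^e)$. Take $\pi_2=\std\otimes\Lambda$, where $g\in G_2$ acts on $\Lambda$ by $|\det g|^s$. This is a finite-dimensional representation, and \eqref{eq:std} still holds. Theorem \ref{thm:main}(2) gives an exact sequence
$$0\to\sigma\times(e_2\otimes\Lambda)\to D^{d_1+1}(\pi_1\times\pi_2)\to\sigma\times(e_1\otimes\Lambda)\to0 .$$
By multiplicativity, the middle term is isomorphic to the sum of the outer terms. Hence the sequence splits (cf.\ \cite{Mi}): apply $\Hom$ from the last term and count dimensions. So its direct summand induced from
$$0\to\sigma_{t+1}\otimes e_2\otimes\Lambda\to\Sigma_t\to\sigma_t\otimes e_1\otimes\Lambda\to0$$
splits too. The central element $I\in\fg_{a+1}$ acts on this summand by $t+1+z$, where $z:=s+\nu$. Thus the splitting commutes with $z$, and we may reduce it modulo $\omega(z)$. Since $\omega(s)^e=\omega(z-\nu)^e$ is divisible by $\omega(z)$, the reduction replaces $\Lambda$ by $\Lambda'=\C[z]/(\omega(z))$, with $s=z-\nu$.

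Restrict sections to the standard maximal compact subgroup $K$. The reduced middle term becomes $(M'\oplus M'')\otimes\Lambda'$, where
$$M'=\ind_{K\cap Q}^K(\sigma_{t+1}\otimes e_2),\qquad M''=\ind_{K\cap Q}^K(\sigma_t\otimes e_1).$$
Write $E_{a+1,p}$ as the sum of $k_p\in\mathfrak k$ and an element of the nilradical of $\mathfrak q$. A product of two elements of this nilradical kills $\Sigma_t$. So by \eqref{eq:Cas}, up to an additive constant, $C$ acts by the matrix
$$\begin{pmatrix}C_1+(z-\nu)^2&\delta\otimes1\\0&C_1+(z+1-\nu)^2\end{pmatrix},\qquad\delta=-2c\sum_p(\sigma(E_{p,a+1})\otimes E_{21})\,r(k_p).$$
The $k_p$ are linearly independent modulo $\mathfrak k\cap\mathfrak q$, so the vectors $r(k_p)f(1)$ can be prescribed arbitrarily. Hence $\delta$ is a non-zero element of $\mathcal H:=\Hom_\C(M'',M')$.

The splitting is the graph of some $S\in\mathcal H\otimes\Lambda'$. It commutes with $C$, which means that
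\begin{equation}\label{eq:pencil}
\delta\otimes1=(L_0+zL_1)S,
\end{equation}
where $L_0,L_1$ are the operators on $\mathcal H$ given by
$$L_0S=S(C_1+(1-\nu)^2)-(C_1+\nu^2)S,\qquad L_1S=2(S-S\nu+\nu S).$$
They commute, do not depend on $\omega$, and $L_1$ is invertible. They generate a finite-dimensional algebra, because $\sigma$ has finite length. So we can choose $\omega$ to annihilate $L:=-L_1^{-1}L_0$. The map $\mathcal H\otimes\Lambda'\to\mathcal H$, $S\otimes z^l\mapsto L^lS$, is then well defined. It kills the right side of \eqref{eq:pencil} and sends the left side to $\delta\neq0$, a contradiction.

Now let $\rho=D^{d_2}(\pi_2)$ have $y\ne0$, say on holomorphic linear functions. Take $\pi_1=\std\otimes\Lambda$. Then $\kappa(A)=E_{12}\otimes y(A)$, where $A\in\Hom_F(F^b,F)$ is viewed as a linear function, and $y(A)$ maps $\rho_{t+1}$ to $\rho_t$. The same argument applies to the extension of $e_2\otimes\Lambda\otimes\rho_{t+1}$ by $e_1\otimes\Lambda\otimes\rho_t$. The only changes are that $C_2$ replaces $C_1$ and the two squares in the matrix are interchanged.

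\subsubsection*{Part (3)}
From now on let $I$ and $C$ denote the sums over both copies if $F=\C$, so that $I$ is the identity matrix. By equivariance, $[I,x(u)]=x(u)$ and $[I,y(\lambda)]=-y(\lambda)$ for linear $\lambda$. Thus $x=0$ and $y=0$ whenever $I$ acts by a scalar. By Theorem \ref{thm:AGS}, this covers the first two cases. If $d_i=n_i$, the operators are indexed by the zero space. Now apply (2).

\subsubsection*{Part (4)}
Decompose $\sigma=D^{d_1}(\pi_1)=\bigoplus\sigma_t$ and $\rho=D^{d_2}(\pi_2)=\bigoplus\rho_u$ under $I$. We have $D^{d_2}(\pi_2\otimes|\det|^s)=\rho\otimes|\det|^s$, and $\kappa$ maps $\sigma_t\otimes\rho_u$ to $\sigma_{t+1}\otimes\rho_{u-1}$. So the twisted product is a direct sum over the values of $t+u$. Each summand is glued from the representations $\sigma_t\times(\rho_u\otimes|\det|^s)$, with distinct $u$.

By \eqref{eq:Cas}, the eigenvalues of $C$ on such a piece have the form $\gamma+2su+[F:\R](n_2-d_2)s^2$, where $\gamma$ lies in a finite set independent of $s$. For $s$ outside a finite set, pieces with distinct $u$ have no common eigenvalue. The twisted product is then the direct sum of the pieces, which is the ordinary product. \qed

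\subsection{Proof of Theorem \ref{thm:B}}

The functor $B^n=E^n$ is exact. Representations of depth $1$ are finite-dimensional, so their exact sequences split over $[\fg_n,\fg_n]\supset\fv_n$. Hence $B^1$ is exact on them.

Let $2\le d<n$, and put $m=n-d+1\ge2$. On the projective space $G_{m+1}/P_{(1,m)}$, let $\Omega^0$ be the space of smooth functions. Let $\Omega^1$ be the space of smooth $1$-forms, of type $(1,0)$ if $F=\C$. The differential ($\partial$ if $F=\C$) gives an embedding
$$\iota:\Omega^0/\C\hookrightarrow\Omega^1.$$
Here $\Omega^0$ is a product of two characters, and $\Omega^1=\chi_1\times W$, where $\chi_1$ is a character of $G_1$ and $W$ is a twist of the dual of the standard representation of $G_m$. Both have depth $2$.

Since $E^2(\C)=0$, the space $E^2(\Omega^0/\C)$ is a line, and $\fv_m$ kills it. By Theorem \ref{thm:main}(3), $E^2(\Omega^1)\cong W|_{P_m}$. The subspace of $W$ killed by $\fv_m$ is the line spanned by the last coordinate function. It equals $\fv_mW$, because $m\ge2$. Hence $B^2(\iota)=0$, although $B^2(\Omega^0/\C)\ne0$. This settles the case $d=2$.

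For $d>2$, let $\pi_0$ be a principal series of $G_{d-2}$, so that $D^{d-2}(\pi_0)=\C$. For $\pi$ of depth at most $2$, Theorem \ref{thm:main}(3) gives $E^d(\pi_0\times\pi)\cong E^2(\pi)$, functorially and equivariantly for the mirabolic group. Thus $B^d$ takes the embedding $\pi_0\times\iota$ to the non-injective map $B^2(\iota)$. \qed

\section{Proof of Lemmas \ref{lem:key} and \ref{lem:flat}}\label{sec:key}

We keep the notation $N$, $Q$, $\Sigma$ of Definition \ref{def:tw}. We identify $G_N/Q$ with the Grassmannian of $a$-dimensional subspaces $W\subset F^N$.

\subsection{The untwisted case}

The following lemma is the archimedean form of a part of \cite[Proposition 4.13]{BZ}.

\begin{lemma}\label{lem:closed}
Suppose that $x=0$ on $\sigma$, and let $\rho\in\Rep(P_{b+1})$. If $b\ge1$, the map $f\mapsto(g\mapsto[f(g)])$, $g\in P_N$, gives, after the normalizing twist, an isomorphism $\Phi(\sigma\times\rho)\cong\sigma\times\Phi\rho$ in $\Rep(P_N)$. If $b=0<a$, then $\Phi(\sigma\times\rho)=0$.
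\end{lemma}

\begin{proof}
If $b=0$, then $V$ acts trivially on $\sigma\times\rho$, and the claim is clear. Let $b\ge1$.

The group $V=F^N$ acts fiberwise, and $W\subset V$ acts trivially on the fiber over $W$. So the subspace $\mathcal K=\sum_{X\in\fv}(X-d\psi(X))(\sigma\times\rho)$ is a module over $C^\infty(G_N/Q)$. It contains $d\psi(u(W))f$ for every $f$ and every smooth section $W\mapsto u(W)\in W$ of the tautological bundle.

The section $W\mapsto d\psi|_W$ of the dual bundle vanishes transversally on $Z=\{W:W\subset F^{N-1}\}$. By Hadamard's lemma, $\mathcal K$ therefore contains all sections that vanish on $Z$. So we may restrict to $Z=P_N/(P_N\cap Q)$ before taking coinvariants, and there \eqref{eq:fiber} applies.

The normal space of $Z$ at the base point is $\Hom_F(F^a,F)$. Hence restriction twists $\sigma$ by $|\det|^{1/2}$, which cancels the twist in the definition of $\Phi$.
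\end{proof}

Iterating, we get a $P_{N-j+1}$-isomorphism $\res:\Phi^j(\sigma\times\rho)\to\sigma\times\Phi^j\rho$ with $\res[f](1)=[f(1)]$.

\subsection{Proof of the key lemma}

Both sides are exact in $\sigma$ and commute with the limit in Proposition \ref{prop:basic}(iv). Each $\sigma/\overline{\fv^l\sigma}$ has a finite closed filtration with $x=0$ on the graded pieces. So it suffices to construct a natural map $\mu$, and to show that $\mu=\res^{-1}$ when $x=0$. For $j>b$ this reduction and Lemma \ref{lem:closed} show that both sides vanish. Let $j\le b$ and $m=N-j$.

\subsubsection*{Construction of $\mu$}
Use the groups of \S\ref{subsec:root}. Write
$$Y_1\cdots Y_j=\Hom_F(F^m,F^j)=Y'\times Y'',$$
where $Y'$ occupies the first $a$ columns and $Y''$ the next $b-j$. Then $\bU=Y'\rtimes\bU''$, where $\bU''=TY''$ is the group $\bU$ for the lower right copy of $P_{b+1}$. The group $\bU''$ acts on $\Sigma=\sigma\otimes\rho$ through $\rho$ alone.

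The orbit of the base point under $G_m\bU$ is the open set $\mathcal O$ of all $W$ that project injectively to $F^m$. The stabilizer is $Q'\bU''$, where $Q'=P_{(a,b-j)}$. Extension by zero embeds the space
$$\Sc_{\mathcal O}:=\ind_{Q'\bU''}^{G_m\bU}\Sigma=\ind_{Q'\bU}^{G_m\bU}\Sc(Y';\Sigma)$$
into $\sigma\tw\rho$.

We compute its $(\bU,\psi)$-coinvariants by \eqref{eq:fiber}. Integration over $Y'$ identifies $\Sc(Y';\Sigma)_{\bU,\psi}$ with $\Sigma_{\bU'',\psi}=\sigma\otimes\rho_{\bU'',\psi}$. The unipotent radical of $Q'$ acts on this space by $\exp\kappa(A)$ with $A\in\Hom_F(F^{b-j},F^a)$. Only the first $b-j$ coordinates of $\rho$ occur here, and by definition they give the coordinates on $\bPhi^j\rho$. An element $(g_1,g_2)$ of the Levi factor acts on $Y'$ with modulus $|\det g_1|^{-j}$, so integrating a half-density over $Y'$ twists the action by $|\det g_1|^{-j/2}$. Consequently the formula
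$$Jf(g):=|\det g|^{-j/2}\,(1\otimes R)\int_{Y'}[f(gh)]\,dh,\qquad g\in G_m,$$
defines an isomorphism of representations of $G_m$
$$J:|\det|^{j/2}\otimes(\Sc_{\mathcal O})_{\bU,\psi}\longrightarrow\sigma\tw\Phi^j\rho .$$
Define $\mu$ as the composition
$$\sigma\tw\Phi^j\rho\xrightarrow{J^{-1}}|\det|^{j/2}\otimes(\Sc_{\mathcal O})_{\bU,\psi}\longrightarrow\bPhi^j(\sigma\tw\rho)\xrightarrow{\ R\ }\Phi^j(\sigma\tw\rho).$$
It is continuous, $G_m$-equivariant, and natural in $\sigma$ and $\rho$.

\subsubsection*{The case $x=0$}
We must show that $\res(R[f])=Jf$ for $f\in\Sc_{\mathcal O}$. By equivariance it is enough to compare the values at $1$. For $h=h'h''\in Y'\times Y''$ we have $(hf)(1)=\Sigma(h'')f(h'^{-1})$. Therefore
$$\res(R[f])(1)=\int_{Y_j}\cdots\int_{Y_1}[\Sigma(h'')f(h'^{-1})]\,dh_1\cdots dh_j,\qquad h=h_1\cdots h_j.$$
Both this expression and $Jf(1)$ are continuous in $f$ and factor through the surjection $f\mapsto f|_{Y'}\in\Sc(Y';\Sigma)$. So we may assume that $f|_{Y'}=\varphi\otimes v$. Each integral then splits along $Y_t=(Y_t\cap Y')\times(Y_t\cap Y'')$. The result is $(\int_{Y'}\varphi)\,(1\otimes R)[v]=Jf(1)$. \qed

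\subsection{Proof of Lemma \ref{lem:flat}}

Put $c=b-j$ and $\tau=\Phi^j\rho\in\Rep(P_{c+1})$. If $c=0$, take $\rho'=0$. Let $c\geq1$. For $r\ge1$ let $\fn_r$ be the nilradical of $\mathfrak p_{(c,r)}$, and put
$$\tau_r:=(\Phi^+)^{r-1}(\tau^\flat)\in\Rep(P_{c+r}).$$

We claim that $\fn_r\tau_r$ is dense in $\tau_r$. For $r=1$ this holds because $\fn_1=\fv_{c+1}$. Assume it for $r$, and consider $\zeta=\tau_{r+1}/\overline{\fn_{r+1}\tau_{r+1}}$ as a representation of the lower right copy of $P_{r+1}$. All vectors of $\tau_{r+1}$ are flat, and $V_{c+r+1}$ acts on $\zeta$ through $V_{r+1}$. Hence $\zeta=\zeta^\flat$. The space $\Phi\zeta$ is a Hausdorff quotient of $\Phi\tau_{r+1}=\tau_r$ on which $\fn_r$ acts by zero, so it vanishes. By Proposition \ref{prop:basic}(iii), $\zeta=0$, which proves the claim.

Iterating $\beta$ gives a morphism $\gamma:\tau_{j+1}\to\rho$ such that $\Phi^j(\gamma)$ is the inclusion $\tau^\flat\subset\tau$. Let $\rho'$ be the closed span of $y(\C[F^b])\gamma(\tau_{j+1})$. It is stable under $y$ and $P_{b+1}$, and $\Phi^j\rho'\supset\tau^\flat$.

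For the opposite inclusion put $\fn=\fn_{j+1}$ and $\rho_\infty=\bigcap_l\overline{\fn^l\rho}$. By the claim, $\rho_\infty$ contains the image of $\gamma$. Let $\lambda$ be linear and $X\in\fn$. Then $[X,y(\lambda)]=y(\lambda')$, where $\lambda'$ is an affine function of the last $j$ coordinates, and $y(\lambda')$ commutes with $\fn$. Thus $y(\lambda)\fn^l\rho\subset\fn^{l-1}\rho$. So $\rho_\infty$ is $y$-stable and contains $\rho'$.

Finally, $\fn=\fv_{c+1}\oplus(\fn\cap\fu)$ is commutative, and $d\psi$ vanishes on $\fn\cap\fu$. Hence the projection $\rho\to\tau$ maps $\fn^l\rho$ into $\fv_{c+1}^l\tau$, and
$$\Phi^j\rho'\subset\bigcap_l\overline{\fv_{c+1}^l\tau}.$$
This intersection equals $\tau^\flat$, by Proposition \ref{prop:basic}(iv) applied to $\tau/\tau^\flat$. \qed

\appendix

\section{Proof of Proposition \ref{prop:basic} and Lemma \ref{lem:root}}\label{app}

\subsection{Functional calculus}

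Let $V\neq0$ be a real vector group, $\widehat V$ its group of unitary characters, and $\sigma\in\Rep(V)$. View $X\in\fv$ as the linear function $X(\xi)=d\xi(X)$ on $\widehat V$, and put $\fm_\xi\sigma=\sum_X(X-X(\xi))\sigma$. For $H\in\Sc(\widehat V;\sigma)$ write $H(\xi)=\int_V\xi(u)\check H(u)du$, and put
$$\act(H):=\int_V\sigma(u)\check H(u)\,du,\qquad\sigma(\varphi)v:=\act(\varphi\otimes v).$$
The map $\act$ is continuous, and equivariant for any group that acts on $\sigma$ and normalizes $V$. The map $\varphi\mapsto\sigma(\varphi)$ is multiplicative. Moreover,
\begin{equation}\label{eq:act}
\act(X\cdot H)=\act(\sigma(X)H)=\sigma(X)\act(H),\qquad\act(H)-H(\xi)\in\fm_\xi\sigma .
\end{equation}
The first formula is integration by parts. For the second, substitute
$$\sigma(u)-\xi(u)=\xi(u)\int_0^1\frac d{dt}\big(\xi(tu)^{-1}\sigma(tu)\big)dt$$
into $\int(\sigma(u)-\xi(u))\check H(u)du$, and expand $u$ in a basis.

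\subsection{Proof of Proposition \ref{prop:basic}}

We may assume that $a\ge1$.

\subsubsection*{Part (i)}
Let $O\subset\widehat V\setminus0$ be an open set with a smooth map $\xi\mapsto g_\xi\in G_a$ such that $g_\xi\psi=\xi$. For $H\in C_c^\infty(O;\sigma)$ put $\act_O(H)=\act(\xi\mapsto g_\xi H(\xi))$. With $X_\xi=\operatorname{Ad}(g_\xi)X$ we have
$$g_\xi(X-X(\psi))v=(X_\xi-X_\xi(\xi))g_\xi v .$$
Expanding $X_\xi$ in a basis and using \eqref{eq:act}, we get
\begin{equation}\label{eq:kill}
\act_O(\varphi\otimes v)=0\quad\text{for all }v\in\fm_\psi\sigma .
\end{equation}
Choose $O\ni\psi$, $g_\psi=1$ and $\varphi(\psi)=1$, and put $\Pi v=\act_O(\varphi\otimes v)$. By \eqref{eq:act}, $\Pi v-v\in\fm_\psi\sigma$. So $\Pi$ is a continuous projection with kernel $\fm_\psi\sigma$, and it commutes with all morphisms. Hence $\Phi\sigma$ is a functorial direct summand of the Fr\'echet space $\sigma$, which proves (i).

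\subsubsection*{Parts (ii) and (iv)}
Write $\varphi_r(\xi)=\varphi(2^r\xi)$ for $r\in\Z$. By moderate growth, for each continuous seminorm $p$ there are a continuous seminorm $p'$ and an integer $M$ such that, for all Schwartz functions $\varphi$,
\begin{equation}\label{eq:est}
p(\sigma(\varphi_r)v)\le c_\varphi(1+2^r)^Mp'(v).
\end{equation}
For a monomial $X^\gamma$ in a basis of $\fv$ we also have
\begin{equation}\label{eq:scale}
\sigma(\varphi_r)X^\gamma v=2^{-r|\gamma|}\sigma((X^\gamma\varphi)_r)v.
\end{equation}
Fix $\phi\in C_c^\infty(\widehat V)$ equal to $1$ near $0$. We claim that the following conditions on $v$ are equivalent.
\begin{enumerate}[(a)]
\item $v$ is flat.
\item $2^{rl}\sigma(\phi_r)v\to0$ as $r\to+\infty$, for every $l$.
\item $v=\act(H)$ for some $H\in\Sc(\widehat V\setminus0;\sigma)$, the space of Schwartz functions vanishing to infinite order at $0$.
\end{enumerate}
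Condition (c) implies (a), because $H$ is divisible by every power of a positive definite quadratic form. Condition (a) implies (b) by \eqref{eq:est} and \eqref{eq:scale}.

Assume (b) and put $\eta=\phi-\phi_1$. The vectors $\sigma(\eta_r)v$ decay faster than any exponential in $|r|$. For $r\to+\infty$ this follows from (b). For $r\to-\infty$ it follows from \eqref{eq:est} and \eqref{eq:scale}, after dividing $\eta$ by a power of the quadratic form. Since $\sigma(\phi_r)v\to v$ as $r\to-\infty$, we get
\begin{equation}\label{eq:dyadic}
v=\sum_{r\in\Z}\sigma(\eta_r)v .
\end{equation}
Let $\eta'\in C_c^\infty(\widehat V\setminus0)$ equal $1$ on the support of $\eta$. Then $H=\sum_r\eta'_r\otimes\sigma(\eta_r)v$ satisfies (c).

Condition (b) shows that $\sigma'^\flat=\sigma'\cap\sigma^\flat$ for a closed subrepresentation $\sigma'$. It also gives the assertion on limits. Condition (c) shows that $\sigma\mapsto\sigma^\flat$ preserves surjections. So this functor is exact.

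An element of $\Psi\sigma$ is represented by a formal sum $\sum X^\gamma v_\gamma$. By Borel's lemma, some $H\in C_c^\infty(\widehat V;\sigma)$ has this Taylor series at $0$. By (b), $v-\sigma(\phi_r)v$ is flat for all $v$ and $r$. Hence, modulo $\fv^l\sigma$,
$$\act(H)\equiv\sum_{|\gamma|<l}X^\gamma\sigma(\phi)v_\gamma\equiv\sum_{|\gamma|<l}X^\gamma v_\gamma .$$
Thus $\sigma\to\Psi\sigma$ is onto, which completes (ii).

If $\sigma^\flat=0$, then $\sigma(\phi_r)=1$ for all $r$. Letting $r\to+\infty$ in \eqref{eq:est} and \eqref{eq:scale}, we see that $p$ vanishes on $\fv^{M+1}\sigma$. So $\sigma\to\varprojlim\sigma/\overline{\fv^l\sigma}$ is a topological embedding with dense image. Since $\sigma$ is complete, this proves (iv).

\subsubsection*{Part (iii)}
Put $\alpha(v)(g)=[g^{-1}v]\in\sigma_{V,\psi}$ for $g\in G_a$. By \eqref{eq:act}, $\alpha(\act H)(g)=[g^{-1}H(g\psi)]$. The map $H\mapsto(g\mapsto g^{-1}H(g\psi))$ identifies $\Sc(\widehat V\setminus0;\sigma)$ with the unnormalized Schwartz induction of $\sigma|_{P_a}$ to $G_a$. The unnormalized induction of $\sigma_{V,\psi}$ is $\Phi^+\Phi\sigma$. So
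$$\alpha\circ\act:\Sc(\widehat V\setminus0;\sigma)\to\Phi^+\Phi\sigma$$
is continuous and onto, hence open. By (c), $\alpha$ maps $\sigma^\flat$ equivariantly onto $\Phi^+\Phi\sigma$.

Let $v$ be flat with $\alpha(v)=0$. For $\varphi\in C_c^\infty(O)$, the function $H(\xi)=\varphi(\xi)g_\xi^{-1}v$ takes values in the closed subspace $\fm_\psi\sigma$. By \eqref{eq:kill} and continuity, $\sigma(\varphi)v=\act_O(H)=0$. A partition of unity and \eqref{eq:dyadic} give $v=0$. Thus $\alpha|_{\sigma^\flat}$ is bijective, and its inverse $\beta$ is continuous. Since $[\beta f]=f(1)$, the map $\Phi(\beta)$ is the identity.

\subsubsection*{Part (v)}
The assertion on subrepresentations follows from (ii). Let $0\to\sigma'\to\sigma\to\sigma''\to0$ be exact, with $\sigma'$ and $\sigma''$ separated. Let $\tau$ be the preimage of $\sigma''^\flat$ in $\sigma/\sigma'^\flat$. By (ii), $\tau^\flat=\sigma^\flat/\sigma'^\flat$ maps bijectively onto $\sigma''^\flat$. By (iii) and the open mapping theorem, the composition $\Phi^+\Phi\tau\to\tau\to\sigma''^\flat$ is an isomorphism. So $\tau^\flat$ is the image of a continuous section, and is closed. Hence $\sigma^\flat$ is closed. \qed

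\subsection{Proof of Lemma \ref{lem:root}}

Put $U_t=TY_1\cdots Y_tX_{t+1}\cdots X_j$, so that $U_0=U$ and $U_j=\bU$. Fix $t\geq1$, and let $Z=U_{t-1}\cap U_t$ and $\tau=\rho_{Z,\psi}$. The groups $X_t$ and $Y_t$ normalize $(Z,\psi)$, and $\psi$ of the commutator is a perfect pairing between them. So there is an isomorphism $h\mapsto\xi_h$ from $Y_t$ to $\widehat X_t$ with
$$\tau(u)\tau(h)=\xi_h(u)\tau(h)\tau(u),\qquad u\in X_t .$$

Let $\tau_0=\rho_{U_{t-1},\psi}$, the space of $X_t$-coinvariants of $\tau$. Put $\alpha(v)(h)=[h^{-1}v]\in\tau_0$. The map $\alpha$ turns the Lie algebra of $X_t$ into linear functions and that of $Y_t$ into derivatives. In each seminorm, the order of growth of $\alpha(v)$ is bounded independently of $v$. Hence $\alpha$ maps $\tau$ continuously to $\Sc(Y_t;\tau_0)$.

As in \eqref{eq:kill}, the map $H\mapsto\act(\xi_h\mapsto hH(h))$ descends from $\Sc(Y_t;\tau)$ to $\Sc(Y_t;\tau_0)$. By \eqref{eq:act} it is a right inverse of $\alpha$. It is a left inverse on the vectors $\tau(\varphi)v$, which span a dense subspace. So $\alpha$ is an isomorphism; this is the smooth Stone--von Neumann theorem.

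The group $Y_t$ acts on $\Sc(Y_t;\tau_0)$ by translations. Therefore $[v]\mapsto\int_{Y_t}[hv]dh$ is an isomorphism $\rho_{U_t,\psi}\to\rho_{U_{t-1},\psi}$. The map $R$ is the composition of these isomorphisms. A change of variables gives $R[gv]=|\det g|^{-j}gR[v]$ for $g\in G_m$, which accounts for the normalizations. \qed

\end{document}
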